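\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\RHom}{R\mathcal{H}om}

\begin{document}

\title[Crepant resolution without hard Lefschetz]{Coloured 3D Young diagrams
and a Donaldson--Thomas crepant resolution theorem without the hard Lefschetz
condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
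Let $\X$ be a projective three-dimensional orbifold whose stabilizers lie in
$SL(3)$, and let $Y$ be its $G$-Hilbert scheme resolution. We prove that every
Hilbert scheme of curves on $Y$ is isomorphic to a Hilbert scheme of $\X$. The
isomorphism twists an ideal sheaf by a large power of a tautological line
bundle and then applies the McKay equivalence. Consequently the
Donaldson--Thomas partition function of any projective Calabi--Yau
3-orbifold determines that of its resolution, by an explicit limit. No hard
Lefschetz condition is needed.

As an application, the generating function for 3D Young diagrams coloured by
$\bbZ_3$ with weights $(1,1,1)$ has the all-genus partition function of local
$\bbP^2$ as a limit.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{3D Young diagram} is the set of monomials which lie outside a monomial
ideal of finite colength in $\bbC[x,y,z]$. One draws each monomial as a box.
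When a finite abelian group $G\subset SL(3)$ acts diagonally, each box acquires
a \emph{colour}, namely the character by which $G$ acts on it.

Young \cite{Y} counted diagrams by their numbers of boxes of each colour when
$G\subset SO(3)$, and found products of MacMahon functions. In the appendix to
that paper, Bryan identified these series, up to signs, with the
Donaldson--Thomas partition functions of the orbifolds $[\bbC^3/G]$, and
expressed them through the partition functions of the crepant resolutions. The
groups in question are the abelian ones which satisfy the \emph{hard Lefschetz
condition}: the resolution contracts no divisor to a point.

Two problems raised in \cite{Y} lie beyond this condition. One is to understand
the colouring by $\bbZ_3$ with weights $(1,1,1)$. The other is to relate the
Donaldson--Thomas theory of an arbitrary Calabi--Yau orbifold to that of its
crepant resolution; no conjecture was offered. We prove such a relation here.
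It is easiest to describe first for the $\bbZ_3$--colouring.

\begin{definition}
Give each monomial the colour equal to its degree modulo $3$. For integers
$k\ge0$, $d$ and $n$, let $c_k(d,n)$ be the number of 3D Young diagrams which
have exactly
\[
\sum_{i=0}^{k-1}\binom{3i+j+2}{2}+(3k+j)d+n
\]
boxes of colour $j$, for $j=0,1,2$.
\end{definition}

The sum over $i$ counts the boxes of colour $j$ in the tetrahedron of monomials
of degree less than $3k$. Only the three totals are prescribed; the diagram is
not required to contain the tetrahedron.

For a smooth threefold $Y$, let $I_n(Y,\beta)$ be the Hilbert scheme of proper
subschemes $Z$ of dimension at most one with numerical curve class $\beta$ and
$\chi(\O_Z)=n$. If $Y$ is Calabi--Yau, let $N^n_\beta(Y)$ be its Euler
characteristic weighted by Behrend's function \cite{Be}, and put
$Z^{DT}_Y(v,q)=\sum N_\beta^n(Y)v^\beta q^n$.

\begin{theorem}\label{thm:z3}
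Let $Y$ be the total space of $\O_{\bbP^2}(-3)$. For fixed $d$ and $n$, the
number $c_k(d,n)$ is constant for large $k$, and
\[
\lim_{k\to\infty}\sum_{d,n}c_k(d,n)(-v)^d(-q)^n=Z^{DT}_Y(v,q).
\]
\end{theorem}

By \cite{MNOP}, the right side encodes the Gromov--Witten invariants of local
$\bbP^2$ in every genus and positive degree. Any formula for this box counting
problem must therefore contain all of them.

Now let $\X$ be any \emph{projective Gorenstein 3-orbifold}. By this we mean a
smooth connected three-dimensional Deligne--Mumford stack over $\bbC$, with
trivial generic stabilizer and projective coarse space $X$, whose stabilizers
act on tangent spaces through $SL(3)$. The stabilizers need not be abelian and
the singularities need not be isolated. Let $f:Y\to X$ be the $G$-Hilbert
scheme resolution, and let $\Phi:D^b(Y)\to D^b(\X)$ be the McKay equivalence.
The determinant of a tautological bundle is a relatively ample line bundle
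\[
L=\O_Y(-D),
\]
with $D$ effective and exceptional (see Section~\ref{sec:review}).

\begin{definition}
Let $I_{\beta,n}$ be the numerical $K$-theory class $[\O_Y]-\zeta$, where
$\zeta$ is the class of dimension at most one with cycle $\beta$ and Euler
characteristic $n$. Put
\[
\alpha_k(\beta,n)=[\O_\X]-\Phi(I_{\beta,n}\otimes L^k).
\]
Write $\Hilb^\alpha(\X)$ for the Hilbert scheme of substacks of $\X$ whose
structure sheaf has numerical class $\alpha$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\X$ be a projective Gorenstein 3-orbifold, and fix $(\beta,n)$. For all
sufficiently large $k$, the rule $I_Z\mapsto\Phi(I_Z\otimes L^k)$ defines an
isomorphism of schemes
\[
I_n(Y,\beta)\;\cong\;\Hilb^{\alpha_k(\beta,n)}(\X).
\]
\end{theorem}

The Donaldson--Thomas invariant $N^\alpha(\X)$ of a Calabi--Yau orbifold is the
weighted Euler characteristic of $\Hilb^\alpha(\X)$ \cite{BCY}. Behrend's
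function depends only on the scheme, so the following is immediate.

\begin{corollary}\label{cor:crc}
For every projective Calabi--Yau 3-orbifold $\X$,
\[
Z^{DT}_Y(v,q)=\lim_{k\to\infty}\sum_{\beta,n}
N^{\alpha_k(\beta,n)}(\X)\,v^\beta q^n ,
\]
and each coefficient on the right is eventually constant.
\end{corollary}

Theorem~\ref{thm:main} itself does not require $\X$ to be Calabi--Yau. The
corollary goes in one direction only: it recovers all the invariants of $Y$
from those of $\X$, and we do not prove a converse.

Under the hard Lefschetz condition, the conjecture of \cite{Y} was extended to
global orbifolds by Bryan, Cadman and Young \cite{BCY}. Calabrese \cite{Ca}
proved its degree zero part, Ross \cite{Ro} treated toric transverse
$A$-singularities, and Beentjes, Calabrese and Rennemo \cite{BCR} proved the
projective case as an equality of rational functions. Without the condition,
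the closest result we know is due to Toda \cite{To}. He treats a Calabi--Yau
threefold in which a plane is contracted to a $\frac13(1,1,1)$ point, and
compares stable pair invariants by a wall-crossing formula involving the
invariants of semistable sheaves on local $\bbP^2$.

The idea of a limit comes from physics. Building on \cite{INOV}, Aganagic and
Schaeffer \cite{AS} argued that the melting crystal of a toric quiver turns
into that of the topological vertex when the $B$-field becomes infinite.
Theorem~\ref{thm:z3} is a precise statement of this kind. For Kleinian surface
singularities, the analogue of Theorem~\ref{thm:main} is part of the theory of
quiver varieties \cite{Ku,Na}. The theorem is also similar in spirit to
Yoshioka's results on Fourier--Mukai transforms of highly twisted sheaves on
surfaces \cite{Yo}.

Serre vanishing shows that $\Phi(I_Z\otimes L^k)$ is an ideal sheaf. The hard
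part is to show that $\X$ has no other ideal $J$ of the same class. Serre
vanishing is of no help there, because we have no a priori bound on the
complexes $\Phi^{-1}(J)\otimes L^{-k}$. We first enlarge $J$ until it
corresponds to a sheaf $E$ on $Y$. We then count the sections of $E$ by slicing
with determinantal surfaces. The model for this count is Green's hyperplane
restriction theorem \cite{Gr}; the new difficulty is that our sections may have
poles. The class $\alpha_k$ turns out to be so nearly extremal that there are
no poles, and the enlargement changed $\Phi^{-1}(J)$ only at finitely many
points of $Y$.

\section{Review: the McKay correspondence}\label{sec:review}

Let $\pi:\X\to X$ be the map to the coarse space. A point $y\in Y$ corresponds
to a substack $\mathcal Z_y\subset\X$. In a local chart with group $G$, this is
an invariant subscheme whose coordinate ring is the regular representation. We
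call $\O_{\mathcal Z_y}$ a \emph{cluster}. Let $p_1,p_2$ be the projections
from the universal substack to $Y$ and $\X$.

By \cite{BKR,CT}, the map $f$ is a projective crepant resolution and
$\Phi=Rp_{2*}p_1^*$ is an equivalence. The same holds over each open subset of
$X$, so that
\begin{equation}\label{eq:linear}
Rf_*\RHom(E,E')=\pi_*\RHom(\Phi E,\Phi E').
\end{equation}
If $V$ is a vector bundle on $\X$, then $\R_V=p_{1*}p_2^*V$ is a vector bundle
of the same rank on $Y$, and it is a quotient of $f^*\pi_*V$. The projection
formula gives
\begin{equation}\label{eq:proj}
\pi_*(V\otimes\Phi E)=Rf_*(\R_V\otimes E).
\end{equation}
Hence $\Phi(\R_V^\vee)=V^\vee$. In particular $\Phi(\O_Y)=\O_\X$ and
$R^{>0}f_*\R_V=0$. Since $f$ is crepant, Kawamata--Viehweg vanishing also gives
$R^{>0}f_*B=0$ for every $f$-nef line bundle $B$.

Fix a vector bundle $V$ with trivial determinant, each of whose fibres contains
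every irreducible representation of the stabilizer. A bundle $V_0$ with the
second property exists by \cite{EHKV,OS}, and one may take
$V=V_0\oplus V_0^\vee$. The functor $\pi_*(V\otimes-)$ is exact and kills no
nonzero sheaf. Put
\[
r=\operatorname{rank}V,\qquad \R=\R_V,\qquad L=\det\R .
\]
The quotient $\R$ embeds $Y$ in a Grassmannian over $X$ \cite{OS}, so $L$ is
$f$-very ample. It is trivial over the smooth locus of $X$. Thus $L=\O_Y(-D)$
with $D$ exceptional, and $D$ is effective by the negativity lemma.

\begin{definition}
For a class $F$ on $\X$ put $\theta(F)=\chi(V\otimes F)-r\chi(F)$, and for a
class $E$ on $Y$ put $\theta(E)=\chi(\R\otimes E)-r\chi(E)$.
\end{definition}

By \eqref{eq:proj}, $\Phi$ preserves $\chi$ and $\theta$. If $E$ has dimension
at most one, then $\theta(E)$ is the degree of $L$ on its one-cycle.

\begin{lemma}\label{lem:regular}
Let $B$ be a line bundle on $Y$. There is a $j_0$ such that
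$R^{>0}f_*(E\otimes B\otimes L^j)=0$ for all $j\ge j_0$ and all $E$ for which
$\Phi E$ is a sheaf.
\end{lemma}

\begin{proof}
Let $Q$ be the derived dual of $\Phi(B^{-1}\otimes L^{-j})$. By
\eqref{eq:linear},
\[
\pi_*(Q\otimes^{\mathbf L}\Phi E)=Rf_*(E\otimes B\otimes L^j)
\]
for all $E$. Take for $E$ the vector bundle $\Phi^{-1}V$. Serre vanishing then
shows that $Q$ is a sheaf for large $j$. For such $j$ the left side has no
cohomology in positive degrees whenever $\Phi E$ is a sheaf.
\end{proof}

Fix a very ample $\O_X(1)$ and put $A=f^*\O_X(1)$. If $S\in|\O_X(1)|$ is
general, then $\X_S=\pi^{-1}S$ and $Y_S=f^{-1}S$ are smooth. By base change,
$\Phi$ restricts to the two-dimensional McKay equivalence between them.

Finally, let $D_1,\dots,D_g$ be the prime divisors which $f$ contracts to
points, and let $\bbD$ be their union. The hard Lefschetz condition says that
$\bbD$ is empty.

\section{Saturating an ideal}

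The following lemma applies both to $\X$, with $d=3$, and to $\X_S$, with
$d=2$.

\begin{lemma}\label{lem:sat}
Let $J$ be a nonzero ideal sheaf. There is an ideal sheaf $J^+\supset J$ with
the following properties, where $K=J^+/J$, $\kappa=-\theta(K)$ and
$E=\Phi^{-1}(J^+)$.
\begin{enumerate}
\item $K$ has a finite filtration whose factors are quotients of clusters.
Moreover $\chi(K)\ge0$, $\kappa\ge0$, and at most $\kappa$ of the factors are
not whole clusters.
\item $E$ is a sheaf of homological dimension at most $d-2$.
\item If $\kappa=0$, then $\Phi^{-1}(J)$ is a subsheaf of $E$ of finite
colength.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K\subset\O/J$ be maximal among subsheaves having such a filtration. A
cluster has $\theta=0$, and its only invariant sections are the multiples of
its generator. A nonzero proper subsheaf $Q$ of a cluster therefore has
$\chi(Q)=0$ and $\theta(Q)=\chi(V\otimes Q)\ge1$. This proves (1).

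By maximality, $\Hom(\O_{\mathcal Z_y},\O/J^+)=0$ for every $y$. Also
$\Ext^i(\O_{\mathcal Z_y},\O)=0$ for $i<d$. Hence
\[
\Ext^i(\O_y,E)=\Ext^i(\O_{\mathcal Z_y},J^+)=0\quad\text{unless }2\le i\le d.
\]
So $E\otimes^{\mathbf L}\O_y$ lies in degrees $[2-d,0]$, and $E$ is locally a
complex of free sheaves in those degrees. Generically $E$ is a line bundle in
degree zero, so when $d=3$ the one differential is injective. This proves (2).

If $\kappa=0$, then $K=\Phi(K')$ for a sheaf $K'$ of finite length. Let $K''$
be the cokernel of $E\to K'$. Since $\Phi$ is exact on sheaves of finite
length, the composite $J^+\to K\to\Phi(K'')$ is surjective. It is also zero, so
$K''=0$. This proves (3).
\end{proof}

\section{Ideals away from finitely many points}

From here until the end of Section~\ref{sec:proof}, we fix $(\beta,n)$ and let
$J\subset\O_\X$ be any ideal sheaf of numerical class
$\Phi(I_{\beta,n}\otimes L^k)$. Put $F=\Phi^{-1}(J)$, which comes with a map to
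$\O_Y$, and put $m=A\cdot\beta$.

The letter $C$ denotes a constant which may change from line to line. It
depends only on the data of Section~\ref{sec:review} and on $(\beta,n)$, and
\emph{never on $k$ or $J$}. The words ``bounded'' and ``$k$ is large'' are
meant in the same uniform sense.

We begin with the easy two-dimensional part of the problem.

\begin{lemma}\label{lem:generic}
Suppose $k>\max(m,0)$. There are a finite set $\Sigma\subset X$ and a
Cohen--Macaulay curve $W\subset Y$ (possibly empty), finite over $X$ and with
$A\cdot W=m$, such that $F=I_W\otimes L^k\subset\O_Y$ outside $f^{-1}\Sigma$.
\end{lemma}

\begin{proof}
Since $c_1(F)\cdot A^2=0$, the sheaf $\O_\X/J$ has dimension at most one. So
$J|_{\X_S}$ is an ideal of finite colength for general $S$. Apply
Lemma~\ref{lem:sat} to it. The resulting sheaf on $Y_S$ is a line bundle, so it
equals $L^k(\Delta)\subset\O_{Y_S}$ for an exceptional divisor $\Delta$. Thus
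\[
[\Phi^{-1}K]=[L^k(\Delta)]-[L^k]+m[\mathrm{pt}].
\]
By Riemann--Roch, $\kappa=-L\cdot\Delta$ and
\[
0\le\chi(K)=-k\kappa+\tfrac12\Delta^2+m\le m-k\kappa .
\]
Hence $\kappa=0$. By Lemma~\ref{lem:sat}(3), $\Delta=0$ and the derived
restriction $F|_{Y_S}$ is a subsheaf of colength $m$ in $L^k|_{Y_S}$.

Both $F$ and the cone of $F\to\O_Y$ thus restrict to sheaves on $Y_S$. By
Nakayama's lemma they are sheaves near $Y_S$, on which the equation of $S$ is a
nonzerodivisor. So $F$ is an ideal sheaf on an open set containing $Y_S$. The
complement of this set has finite image in $X$, because $S$ is ample. Every
exceptional divisor outside $\bbD$ meets $Y_S$, so the divisorial part of the
ideal is $kD$ away from $\bbD$. Discarding finitely many fibres removes the
embedded points, isolated points and contracted components of the residual
curve. Let $W$ be the closure of what is left.
\end{proof}

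In particular $m\ge0$. Put
\[
c=m+3,\qquad \ell=k-c,\qquad e=L\cdot(\beta-[W]).
\]
We do not yet know that $W$ lies in a bounded family. The following is enough.

\begin{lemma}\label{lem:W}
\begin{enumerate}
\item $R^{>0}f_*(I_W\otimes B\otimes L^m)=0$ for every $f$-generated line
bundle $B$, and $R^{>0}f_*(I_W\otimes\R\otimes L^k)=0$ for large $k$.
\item $0\le D_j\cdot W\le m$, $\ e\le C$, and $\chi(\O_W\otimes L^c)\ge-C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cutting with a hyperplane through $x\in X$ shows that the fibre $W_x$ has
length at most $m$. This bounds $D_j\cdot W$. It also shows that the local
sections of $f_*L^m$ surject onto $H^0(L^m|_{W_x})$. By Nakayama's lemma,
$f_*(B\otimes L^m)\to f_*(B\otimes L^m|_W)$ is then surjective for every
$f$-generated vector bundle $B$. Now (1) follows from Kawamata--Viehweg and
Serre vanishing.

The bound on $e$ holds because $L\otimes A^a$ is nef for some fixed $a$.
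Finally, $f_*(\O_W\otimes L^c)$ has degree $m$ and is a quotient of the fixed
sheaf $f_*L^c$. A fixed twist of it is globally generated, and so is filtered
by structure sheaves of subschemes of total degree $m$. A projective scheme of
dimension at most one, whose one-cycle has degree $m'$, has
$\chi(\O)\ge-m'^2$. This gives the last bound.
\end{proof}

Now apply Lemma~\ref{lem:sat} to $J$ itself. From here on, $K$, $\kappa$ and
$E$ refer to this three-dimensional saturation. Enlarge $\Sigma$ so that it is
nonempty and contains $f(\bbD)$ and the image of the support of $K$. Then $E$
agrees with
\[
E_0=I_W\otimes L^k
\]
outside $f^{-1}\Sigma$. The torsion subsheaf $T\subset E$ is zero or pure of
dimension two, by Lemma~\ref{lem:sat}(2). By \eqref{eq:proj}, $f_*E$ is
torsion-free, and $E$ and $E\otimes\R$ have no higher direct images.

Numerically we have
\begin{equation}\label{eq:class}
[E]-[E_0]=([\O_W]-\zeta)\otimes L^k+[\Phi^{-1}K].
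\end{equation}
The first term has Euler characteristic
$-\ell e+\chi(\O_W\otimes L^c)-cL\cdot\beta-n$. Therefore
\begin{equation}\label{eq:budget}
\theta(E)-\theta(E_0)=-e-\kappa,\qquad \chi(E)-\chi(E_0)\ge-\ell e-C.
\end{equation}
Our goal is the inequality $\chi(E)-\chi(E_0)\le-\ell(e+\kappa)+C$, which will
force $\kappa=0$.

\section{Indices and determinantal surfaces}

Let $R$ be the semilocal ring of $X$ at $\Sigma$. Until the proof of
Theorem~\ref{thm:main}, we base change to $\operatorname{Spec}R$. Cohomology
groups become finitely generated $R$-modules, and $A$ becomes trivial. Closed
subsets which do not meet over $\Sigma$ become disjoint. The symbols $\chi$ and
$\theta$ keep their global meaning. We often omit $\otimes$ between line
bundles.

\begin{definition}
Let $P$ and $P'$ be finitely generated $R$-modules which are identified away
from $\Sigma$. Choose a third such module $P''$ mapping compatibly to both. The
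\emph{index} $[P:P']$ is the value of $\dim\operatorname{coker}-\dim\ker$ for
$P''\to P$, minus its value for $P''\to P'$.
\end{definition}

The index does not depend on $P''$, and it is additive in short exact
sequences. When $P$ is the module of sections of a twist or restriction of $E$,
we write $\ind P$ for its index against the \emph{reference module} formed in
the same way from $E_0$. Additivity requires the reference modules to form
exact sequences. Unless we say otherwise, this follows from
Lemma~\ref{lem:W}(1) or from Lemma~\ref{lem:H}(1) below.

For $0\le t\le\ell$ put $P_t=H^0(E\otimes L^{-t})$. A general section of $L^t$
embeds $P_t$ in $P_0$, so $P_t$ is torsion-free. We regard it as a module of
rational sections of $L^{k-t}$; they can have poles only along $\bbD$. By
\eqref{eq:budget},
\begin{equation}\label{eq:P0}
\ind P_0=\chi(E)-\chi(E_0)\ge-\ell e-C.
\end{equation}

Suppose $P$ is any module of rational sections of $L^c$ which agrees with
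$H^0(I_W\otimes L^c)$ away from $\Sigma$. Its regular elements vanish on $W$,
since $W$ has no associated points over $\Sigma$. So
\begin{equation}\label{eq:end}
[P:H^0(I_W\otimes L^c)]\le\dim H^0(Y\setminus\bbD,L^c)/H^0(Y,L^c)\le C.
\end{equation}
The quotient is finite-dimensional because its numerator is an ideal of $R$
agreeing with the denominator away from $f(\bbD)$.

\begin{definition}
Let $\Lambda_t$ be the smallest divisor supported on $\bbD$, not necessarily
effective, such that $P_t\subset H^0(L^{k-t}(\Lambda_t))$.
\end{definition}

The reflexive hull of $E/T$ contains $L^k(\Lambda_t)$. The $D_j$ are
numerically independent, so \eqref{eq:class} gives an inequality of divisors
supported on $\bbD$:
\begin{equation}\label{eq:poles}
\Lambda_t\le c_1(\Phi^{-1}K)-c_1(T).
\end{equation}

We now choose the slicing surfaces. Before localizing, fix $a$ so that
$\R\otimes A^a$ is globally generated, and take $r$ general sections. By
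Kleiman's transversality theorem, their determinant vanishes on a smooth
surface $H$, along which they have corank exactly one. After localizing, we
have $\O(H)\cong L$ and an exact sequence
\begin{equation}\label{eq:det}
0\to\O^{r}\to\R\to U\to0,
\end{equation}
where $U$ is a line bundle on $H$. We call $H$ a \emph{determinantal surface}.

The meaning of ``general'' may depend on $J$. We always require that $H$ miss
$W$, and that it contain no $D_j$. Each $P_t$ generates $L^{k-t}(\Lambda_t)$ on
a dense open subset of $\bbD$, and we also require that every component of
$H\cap\bbD$ meet all of these subsets.

The sheaf $E_H=E\otimes\O_H$ has homological dimension at most one on $H$. Its
torsion $T_H$ is therefore zero or pure of dimension one, and it is supported
on $\bbD$. For a line bundle $B$ on $H$, put
\[
\eta(B)=\ind H^0(E_H\otimes B)=[H^0(E_H\otimes B):H^0(H,L^kB)],
\]
and put $\tau(H)=\dim H^0(T_H\otimes U)$.

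\begin{lemma}\label{lem:H}
Let $H$ be a general determinantal surface.
\begin{enumerate}
\item $U$ is globally generated, and $H^1(H,U^aL^j)=0$ whenever $j\ge0$ and
$a+j\ge1$.
\item If $B$ is $L^c$, $L^cU^{-2}$ or $L^{c+1}U$, then
$H^0(H\setminus\bbD,B)/H^0(H,B)$ has dimension at most $C$.
\item $\eta(U)=-e-\kappa$.
\item If $B_1,B_2$ are globally generated and $H^1(H,L^kB)=0$, then
\[
\eta(BB_1B_2)+\eta(B)\ge\eta(BB_1)+\eta(BB_2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:det}, $U$ is globally generated and $H^1(U)=0$. The kernel of
$\O_H^r\to\R|_H$ is the subbundle $UL^{-1}$, so $LU^{-1}$ is globally generated
too. Hence $U^{a-1}L^j$ is globally generated in the stated range, and $U^aL^j$
is a quotient of a sum of copies of $U$. The fibres of $H$ have dimension at
most one, so $H^1$ is right exact. This proves (1).

The quotient in (2) embeds in the local cohomology $H^1_{H\cap\bbD}(H,B)$,
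which is dual to $H^1(H,\omega_HB^{-1})$. The latter is supported on the fixed
set $f(\bbD)$. Its length is generically constant in the fixed algebraic family
of pairs $(H,U)$. This proves (2).

For (3), tensor \eqref{eq:det} with $E$ and with $E_0$. Both sequences remain
exact, and so do their sequences of sections. Now use \eqref{eq:budget}.

For (4), note that general sections of $B_1$ and $B_2$ have no common zero.
They give an exact sequence of bundles
\[
0\to B\to BB_1\oplus BB_2\to BB_1B_2\to0.
\]
After tensoring with $E_H$, the sequence of sections is left exact. After
tensoring with $L^k$, it is exact.
\end{proof}

We shall slice by many surfaces at once, and two more lemmas handle the
bookkeeping. A function $\mu$ on the subsets of a finite set is
\emph{supermodular} if
\[
\mu(S)+\mu(S\cup\{i,j\})\ge\mu(S\cup\{i\})+\mu(S\cup\{j\})
\]
for all distinct $i,j\notin S$.

\begin{lemma}\label{lem:super}
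Let $N$ be a line bundle on a smooth surface in $Y$. Let $\Gamma_j$ be finitely
many disjoint reduced curves on the surface, with no components over $\Sigma$.
Put $\Gamma_S=\sum_{j\in S}\Gamma_j$, and assume $H^1(N(-\Gamma_S))=0$ for all
$S$. Let $M$ be a finitely generated module of rational sections of $N$ which
agrees with $H^0(N)$ away from $\Sigma$, and let $M(S)\subset M$ consist of the
sections vanishing along $\Gamma_S$. Then
\[
\mu(S)=[M(S):H^0(N(-\Gamma_S))]
\]
is supermodular.
\end{lemma}

\begin{proof}
The submodules $M(S\cup\{i\})$ and $M(S\cup\{j\})$ of $M(S)$ intersect in
$M(S\cup\{i,j\})$. The same holds for the modules $H^0(N(-\Gamma_S))$, and
there the two submodules also span, by the vanishing of $H^1$.
\end{proof}

The next argument is familiar from Han's inequalities for entropy \cite{Ha}.

\begin{lemma}\label{lem:average}
Let $w$ be a function on the subsets of a finite set $I$. Suppose that for each
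$i\in I$ there is a supermodular function $\mu_i$ on the subsets of
$I\setminus\{i\}$ with $w(S)-w(S\cup\{i\})\le\mu_i(S)$. Then
\[
w(\emptyset)-w(I)\le\frac12\sum_{i\in I}
\bigl(\mu_i(\emptyset)+\mu_i(I\setminus\{i\})\bigr).
\]
\end{lemma}

\begin{proof}
Order $I$ uniformly at random, and let $S_i$ be the set of predecessors of $i$.
Then $w(\emptyset)-w(I)\le\sum_i\mu_i(S_i)$. The size of $S_i$ is uniform on
$\{0,\dots,|I|-1\}$, and the mean of $\mu_i$ over the subsets of size $t$ is a
convex function of $t$. So the expectation of $\mu_i(S_i)$ is at most the mean
of the two extreme values.
\end{proof}

\section{Counting sections}

Our first count gives half of the desired inequality. This is enough to bound
the numerical invariants of $E$.

\begin{lemma}\label{lem:crude}
The numbers $e$ and $\kappa$ are bounded, and a general determinantal surface
$H$ can be chosen with $\tau(H)\le C$.
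\end{lemma}

\begin{proof}
Choose general determinantal surfaces $H_i$, indexed by $I=\{1,\dots,\ell\}$.
For $S\subset I$, let $P(S)\subset P_0$ consist of the sections vanishing along
$H_S=\sum_{i\in S}H_i$, and put
\[
w(S)=[P(S):H^0(E_0(-H_S))].
\]
Then $w(\emptyset)=\ind P_0$, and $w(I)\le C$ by \eqref{eq:end}. For
$i\notin S$, additivity gives
\[
w(S)-w(S\cup\{i\})=[P(S)|_{H_i}:H^0(H_i,L^k(-H_S))],
\]
where the bar denotes restriction of rational sections.

Fix $i$, and write $H=H_i$, $S^*=I\setminus\{i\}$ and $\Gamma_j=H\cap H_j$.
These curves are disjoint, since three general surfaces have no common point
over $\Sigma$. Let $M$ be $H^0(E_H\otimes U)$ modulo $H^0(T_H\otimes U)$. Apply
Lemma~\ref{lem:super} with $N=L^kU$. We get a supermodular function $\mu$, and
by Lemma~\ref{lem:H}(3),
\[
\mu(\emptyset)=-e-\kappa-\tau(H_i).
\]

We must now remove the twist by $U$. Let $\Theta_1,\Theta_2$ be the zero curves
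of two general sections of $U$. They are disjoint from each other and from the
$\Gamma_j$. Put $N^*=N(-\Gamma_{S^*})\cong L^{c+1}U$. By Lemma~\ref{lem:H}(2),
the module $M(S^*)\cap H^0(N^*)$ has colength at most $C-\mu(S^*)$ in
$H^0(N^*)$. By Lemma~\ref{lem:H}(1), the map
\[
H^0(N^*)\to H^0(N|_{\Theta_1})\oplus H^0(N|_{\Theta_2})
\]
is surjective. So for one of the two curves, say $\Theta=\{u=0\}$,
\[
[M(S^*)|_\Theta:H^0(N|_\Theta)]\ge\tfrac12\mu(S^*)-C.
\]
The same bound holds for $M(S)|_\Theta$ for every $S\subset S^*$, because
$M(S)\supset M(S^*)$.

Multiplication by $u$ embeds $P(S)|_H$ in the kernel of $M(S)\to M(S)|_\Theta$.
Hence
\[
w(S)-w(S\cup\{i\})\le\mu(S)-\tfrac12\mu(S^*)+C.
\]
Take the right side as $\mu_i(S)$ in Lemma~\ref{lem:average}. The terms
$\mu(S^*)$ cancel, and we obtain
\[
\ind P_0\le\frac12\sum_{i=1}^{\ell}\bigl(-e-\kappa-\tau(H_i)+C\bigr).
\]
Comparison with \eqref{eq:P0} gives $\kappa+\min_i\tau(H_i)\le e+C$. The left
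side is nonnegative, and $e\le C$ by Lemma~\ref{lem:W}.
\end{proof}

Fix such an $H$. Write $\tau=\tau(H)$ and $\eta_t=\eta(L^{-t})$. A nonzero
section of $T_H\otimes L^{-t}$ is supported on a projective curve, so its
products with $H^0(L^t)$ span at least $t+1$ dimensions. But
$\dim H^0(T_H)\le\tau$, since $T_H$ embeds in $T_H\otimes U$. Therefore
\begin{equation}\label{eq:tf}
H^0(T_H\otimes L^{-t})=0\qquad\text{for }t\ge\tau .
\end{equation}
With the torsion under control, we can count again using this one surface.

\begin{lemma}\label{lem:flat}
For large $k$ there are bounded integers $t\ge\tau$ and $\delta$ such that
\[
\eta_t=\eta_{t+1}=\eta_{t+2}=-\delta,\qquad
\ind P_0\le-\ell\delta+C,\qquad \ind P_t\ge-Ck.
\]
\end{lemma}

\begin{proof}
Restriction to $H$ gives $\ind P_s-\ind P_{s+1}\le\eta_s$ for $0\le s<\ell$. By
\eqref{eq:P0} and \eqref{eq:end},
\begin{equation}\label{eq:sum}
-C\ell\le\ind P_0\le C+\sum_{s=0}^{\ell-1}\eta_s .
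\end{equation}
By \eqref{eq:tf} and Lemma~\ref{lem:H}(2), both $\eta_\ell$ and
$\eta(L^{-\ell}U^{-2})$ are at most $C$. By Lemma~\ref{lem:H}(4), the sequence
$\eta_0,\dots,\eta_\ell$ is convex, and
\[
\eta(U)-\eta_0\;\ge\;\eta(L^{-\ell}U)-\eta_\ell\;\ge\;
\tfrac12\bigl(\eta_\ell-\eta(L^{-\ell}U^{-2})\bigr).
\]
Since $\eta(U)$ is bounded, this gives $\eta_0\le C-\frac12\eta_\ell$.

Let $\lambda_s\ge\eta_s$ be the linear function of $s$ which agrees with
$\eta_s$ at $0$ and $\ell$. Then
\[
-C\ell\le\sum_{s=0}^{\ell-1}\lambda_s
=\frac{\ell+1}{2}\eta_0+\frac{\ell-1}{2}\eta_\ell
\le C\ell+\frac{\ell-3}{4}\eta_\ell .
\]
So $\eta_\ell$ is bounded, and then so is $\eta_0$. By \eqref{eq:sum}, the
nonnegative concave sequence $\lambda_s-\eta_s$ has sum at most $C\ell$. Its
sum is at least $\ell/2$ times its maximum. Hence all the $\eta_s$ are bounded.

A bounded convex sequence of integers has only boundedly many nonzero
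increments. So $\eta_s$ equals its minimum, which we call $-\delta$, for all
$C\le s\le\ell-C$. Choose a bounded $t\ge\tau$ in this range. The two
inequalities follow from \eqref{eq:sum} and from
$\ind P_t\ge\ind P_0-\sum_{s<t}\eta_s$.
\end{proof}

\section{Comparing the Hilbert schemes}\label{sec:proof}

We will now prove Theorem~\ref{thm:main}. Take $t$ as in Lemma~\ref{lem:flat}
and put $\Lambda=\Lambda_t$. By \eqref{eq:tf}, the elements of
$H^0(E_H\otimes L^{-t})$ are rational sections of $L^{k-t}|_H$. Let $\Lambda_H$
be the smallest divisor supported on $H\cap\bbD$ such that they all lie in
$H^0(H,L^{k-t}(\Lambda_H))$. Our generality conditions on $H$ give
$\Lambda|_H\le\Lambda_H$.

\begin{lemma}\label{lem:nopoles}
For large $k$, we have $\Lambda=0$ and $\Lambda_H=0$.
\end{lemma}

\begin{proof}
\emph{Step 1: $L^2\cdot\Lambda\le L\cdot\Lambda_H\le0$.}
Only the second inequality needs proof. Let $\Gamma\subset H$ be the zero curve
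of a general section of $L$, and choose $\sigma_0\in H^0(Y,L)$ with no zero on
$\Gamma$. Let $Q_s$ be the image of $H^0(E_H\otimes L^{-s})$ in
$H^0(E|_\Gamma\otimes L^{-s})$. Its index against $H^0(\Gamma,L^{k-s})$ is
$\eta_s-\eta_{s+1}$, which is zero for $s=t$ and $s=t+1$. So the inclusion
$\sigma_0Q_{t+1}\subset Q_t$ is an equality.

It follows that $Q_t$ is stable under $\sigma/\sigma_0$ for every
$\sigma\in H^0(Y,L)$. These ratios generate the $R$-algebra $\O(\Gamma)$,
because $L$ is very ample. Thus $Q_t$ is an $\O(\Gamma)$-module. Since $\Gamma$
is general, the image of $Q_t$ in the rational sections contains a generator of
$L^{k-t}(\Lambda_H)|_\Gamma$ at every closed point. That image therefore
contains $H^0(\Gamma,L^{k-t}(\Lambda_H))$, whose index is $L\cdot\Lambda_H$.
Since $Q_t$ has index zero, $L\cdot\Lambda_H\le0$.

\smallskip
\emph{Step 2: $L^2\cdot\Lambda=0$, and $\Lambda$ is bounded.}
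The quotients of clusters form a bounded family, so they have finitely many
numerical classes. Since $\kappa$ is bounded, $[\Phi^{-1}K]$ lies in a fixed
finite set modulo the class of a point. By \eqref{eq:poles}, the coefficients
of $\Lambda$ are bounded above.

For any bounded divisor $\Lambda'$ supported on $\bbD$, Lemma~\ref{lem:W} and
Riemann--Roch give
\begin{equation}\label{eq:RR}
[H^0(I_W\otimes L^{k-t}(\Lambda')):H^0(I_W\otimes L^{k-t})]
=\tfrac12k^2\,L^2\cdot\Lambda'+O(k),
\end{equation}
with a uniform error term. Suppose $L^2\cdot\Lambda<0$. Recall that
$L^2\cdot D_j>0$ for all $j$. Truncating the coefficients of $\Lambda$ from
below at a large negative constant, we find a bounded $\Lambda'\ge\Lambda$ with
$L^2\cdot\Lambda'<0$. As $P_t\subset H^0(I_W\otimes L^{k-t}(\Lambda'))$,
equation \eqref{eq:RR} contradicts $\ind P_t\ge-Ck$.

Hence $L^2\cdot\Lambda=0$, and so the coefficients of $\Lambda$ are also
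bounded below. Put $N=L^{k-t}(\Lambda)$. By \eqref{eq:RR} again, $P_t$ has
colength at most $Ck$ in $H^0(I_W\otimes N)$.

\smallskip
\emph{Step 3: $L\cdot\Lambda\cdot D_j=0$ for all $j$.}
Fix $a$ such that all the bundles $L^a(\pm D_j)$ are $f$-very ample, and let
$B$ be one of them. There is an integer $l\ge k/C$ such that $NB^{-i}L^{-m}$ is
globally generated for $0\le i\le l$. Choose general surfaces
$H'_1,\dots,H'_l\in|B|$.

We repeat the slicing argument. For $S\subset\{1,\dots,l\}$, let $-w(S)$ be the
colength in $H^0(I_W\otimes N(-H'_S))$ of its intersection with $P_t$. Let
$\mu_i$ be the function given by Lemma~\ref{lem:super} for the module
$P_t|_{H_i'}\subset H^0(H_i',N)$ and the curves $H'_i\cap H'_j$. The required
vanishing follows from Kawamata--Viehweg vanishing on $Y$. As before,
$w(S)-w(S\cup\{i\})\le\mu_i(S)$. This time $w$ and all the $\mu_i$ are
nonpositive, so Lemma~\ref{lem:average} gives
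\[
-Ck\le\tfrac12\sum_{i=1}^l\mu_i(\emptyset).
\]
Hence $P_t|_{H'}$ has bounded colength in $H^0(H',N)$ for some $H'=H'_i$.

By Lemma~\ref{lem:regular}, there is a fixed $b\ge0$ such that $E\otimes L^b$
and $E\otimes L^bB^{-1}$ have no higher cohomology. Two general sections of
$L^{t+b}$ have no common zero on $H'$. They give a surjection
$H^0(H',N)^2\to H^0(H',L^{k+b}(\Lambda))$, because $H^1(H',NL^{-t-b})=0$. So
the image of $H^0(E\otimes L^b|_{H'})$ in the rational sections contains a
submodule of bounded colength in $H^0(H',L^{k+b}(\Lambda))$. By Riemann--Roch
on $H'$,
\[
\ind H^0(E\otimes L^b|_{H'})\ge k\,L\cdot\Lambda\cdot B-C.
\]

The left side equals $\chi(([E]-[E_0])\otimes L^b\otimes[\O_{H'}])$, which we
compute from \eqref{eq:class}. The first term there contributes
$B\cdot([W]-\beta)$, which is bounded because $e$ and $D_j\cdot W$ are. The
second contributes a bounded amount, because the class of a point contributes
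zero. Hence the integer $L\cdot\Lambda\cdot B$ is at most zero for large $k$.
Using both signs in $B=L^a(\pm D_j)$, together with Step 2, we get
$L\cdot\Lambda\cdot D_j=0$.

\smallskip
It follows that $(\Lambda|_H)^2=L\cdot\Lambda^2=0$. The intersection form on
the contracted curves of $H$ is negative definite, so $\Lambda=0$. Then
$\Lambda_H$ is effective, and Step 1 gives $\Lambda_H=0$.
\end{proof}

\begin{lemma}\label{lem:points}
For large $k$, we have $J=\Phi(I_Z\otimes L^k)$ for some $Z\in I_n(Y,\beta)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:nopoles}, $H^0(E_H\otimes L^{-t})\subset H^0(H,L^{k-t})$. In
particular $\delta\ge0$. Put $B=UL^t$, which is globally generated. A section
of $E_H\otimes L^{-t}B^{-\delta-1}$ becomes regular when multiplied by any
section of $B^{\delta+1}$, so it is itself regular. There are no torsion
sections, by \eqref{eq:tf}. Hence $\eta(L^{-t}B^{-\delta-1})\le0$.

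By Lemma~\ref{lem:H}(4), the function $i\mapsto\eta(L^{-t}B^i)$ is convex for
$i\ge-\delta-1$. Therefore
\[
\eta(U)-\eta_t\ge\frac{\eta_t-\eta(L^{-t}B^{-\delta-1})}{\delta+1}
\ge\frac{-\delta}{\delta+1}>-1.
\]
The left side is an integer, so $-\delta\le\eta(U)=-e-\kappa$. Now
\eqref{eq:P0} and Lemma~\ref{lem:flat} give
\[
-\ell e-C\le\ind P_0\le-\ell(e+\kappa)+C.
\]
For large $k$ this forces $\kappa=0$.

It follows that $c_1(\Phi^{-1}K)=0$, and \eqref{eq:poles} reads
$0\le-c_1(T)$. So $T=0$. By Lemma~\ref{lem:sat}(3), $F$ is a subsheaf of $E$,
and hence is torsion-free. The map $F\to\O_Y$ is then injective. The divisorial
part of its image is exceptional and numerically equal to $kD$, so it is $kD$.
Thus $F=I_Z\otimes L^k$, and the class of $F$ shows that $Z\in I_n(Y,\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The scheme $I_n(Y,\beta)$ is of finite type. By Serre vanishing and
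\eqref{eq:proj}, $\Phi(I_Z\otimes L^k)$ is a sheaf for all $Z$ once $k$ is
large. The inclusion $I_Z\otimes L^k\subset\O_Y$ makes it an ideal of $\O_\X$,
because $H^0\circ\Phi$ is left exact.

The functors $\Phi$ and $\Phi^{-1}$ can be applied in families, where they
commute with base change. A complex whose derived fibres are sheaves is a flat
sheaf. So we obtain a morphism $I_n(Y,\beta)\to\Hilb^{\alpha_k}(\X)$.

Conversely, apply $\Phi^{-1}$ to the universal ideal over
$\Hilb^{\alpha_k}(\X)$ and to its quotient. By Lemma~\ref{lem:points}, the
result is a flat family of subschemes of $Y$ whose ideals have the form
$I_Z(-kD)$. The double dual of a flat family of rank one torsion-free sheaves
on a smooth variety is a line bundle, which restricts to the double dual on
each fibre \cite[Lemma 6.13]{Ko}. So the ideal of our family is
$I_{\mathbf Z}(-\mathbf D)$, where $\mathbf Z$ is a flat family in
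$I_n(Y,\beta)$ and $\mathbf D$ is a relative Cartier divisor with all fibres
$kD$.

Since $f_*\O_Y(kD)=\O_X$ and $R^1f_*\O_Y=0$, we have $H^0(\O_{kD}(kD))=0$. Thus
$kD$ has no infinitesimal deformations in $Y$, and $\mathbf D$ is the constant
family. The family $\mathbf Z$ therefore defines the inverse morphism.
\end{proof}

\section{Counting coloured 3D Young diagrams}

Let $G\subset SL(3)$ be a cyclic diagonal group acting freely on
$\bbC^3\setminus\{0\}$, and let $Y$ be its $G$-Hilbert scheme. For each colour
$\rho$, let $\R_\rho$ be the tautological line bundle whose sections are the
polynomials of colour $\rho$. The order of $G$ is odd, since an involution in
$SL(3)$ fixes a line. So the product of all the characters is trivial, and
$L=\bigotimes_\rho\R_\rho$ equals $\O_Y(-D)$ for a compact divisor $D$.

\begin{theorem}\label{thm:local}
Fix $(\beta,n)$. For large $k$, the number of 3D Young diagrams having
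\[
\chi(\R_\rho|_{kD})+(kL+\R_\rho)\cdot\beta+n
\]
boxes of colour $\rho$, for every $\rho$, is the topological Euler
characteristic of $I_n(Y,\beta)$.
\end{theorem}

\begin{proof}
By resolving singularities at infinity, embed $[\bbC^3/G]$ in a projective
orbifold $\X$ with no further stacky points. Let $\overline Y\supset Y$ be its
resolution. The line bundles given by the characters of $G$ extend to $\X$. Let
$V$ be their sum, with one summand twisted at infinity to make $\det V$
trivial.

The numerical class on $\X$ of a finite length sheaf on $[\bbC^3/G]$ is
equivalent to its class as a representation of $G$. To see this, scale the
sheaf into the origin and pair it with these line bundles. Likewise, numerical
equivalence of compact curves is the same on $Y$ as on $\overline Y$, because
line bundles extend.

Since $\Phi$ is the identity near infinity, Theorem~\ref{thm:main} restricts to
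an isomorphism of $I_n(Y,\beta)$ with the Hilbert scheme of $[\bbC^3/G]$ for a
single representation. By \eqref{eq:proj}, the multiplicity of $\rho$ in this
representation is $\chi(\R_\rho\otimes\O_Y/I_Z(-kD))$, which is the stated
number. The Euler characteristic of the Hilbert scheme is the number of its
$(\bbC^\times)^3$-fixed points, and these are the monomial ideals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:z3}]
For $\bbZ_3$ with weights $(1,1,1)$, the tautological bundles are $\O$, $\O(1)$
and $\O(2)$. So $L=\O(3)$, and $D$ is the zero section $\bbP^2$. Filtering
$\O_{kD}$ by powers of $L$ gives
\[
\chi(\O(j)|_{kD})=\sum_{i=0}^{k-1}\binom{3i+j+2}{2}.
\]
By Theorem~\ref{thm:local}, $c_k(d,n)$ is eventually the Euler characteristic
of $I_n(Y,d)$, which is its number of torus fixed points. The invariant
$N_d^n(Y)$ counts the same points with signs \cite{BF}. The invariant lines
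have normal bundle $\O(1)\oplus\O(-3)$, so by \cite[Theorem 2]{MNOP} every sign
is $(-1)^{n+d}$.
\end{proof}

\section{Future work}

The main remaining problem is the converse of Corollary~\ref{cor:crc}: to
express every invariant $N^\alpha(\X)$ through invariants of $Y$. Toda's
formula \cite{To} suggests that counts of two-dimensional sheaves on $\bbD$
must enter. Our theorem shows that no such counts are needed in the classes
$\alpha_k$ with $k$ large.

We have not estimated how large $k$ must be. For the $\bbZ_3$--colouring it
would be interesting to find the exact range in which $c_k(d,n)$ is constant,
and the first correction outside that range.

Finally, our proof uses the global generation of the tautological bundle, which
is special to the $G$-Hilbert scheme. We expect that the Hilbert schemes of the
other projective crepant resolutions appear as limits in other directions.

\begin{thebibliography}{99}

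\bibitem{AS} M. Aganagic and K. Schaeffer, \emph{Wall crossing, quivers and
crystals}, arXiv:1006.2113.

\bibitem{BCR} S. Beentjes, J. Calabrese and J. Rennemo, \emph{A proof of the
Donaldson--Thomas crepant resolution conjecture}, arXiv:1810.06581.

\bibitem{Be} K. Behrend, \emph{Donaldson--Thomas type invariants via microlocal
geometry}, Ann. of Math. \textbf{170} (2009).

\bibitem{BF} K. Behrend and B. Fantechi, \emph{Symmetric obstruction theories
and Hilbert schemes of points on threefolds}, Algebra Number Theory \textbf{2}
(2008).

\bibitem{BKR} T. Bridgeland, A. King and M. Reid, \emph{The McKay
correspondence as an equivalence of derived categories}, J. Amer. Math. Soc.
\textbf{14} (2001).

\bibitem{BCY} J. Bryan, C. Cadman and B. Young, \emph{The orbifold topological
vertex}, arXiv:1008.4205.

\bibitem{Ca} J. Calabrese, \emph{On the crepant resolution conjecture for
Donaldson--Thomas invariants}, arXiv:1206.6524.

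\bibitem{CT} J.-C. Chen and H.-H. Tseng, \emph{A note on derived McKay
correspondence}, Math. Res. Lett. \textbf{15} (2008).

\bibitem{EHKV} D. Edidin, B. Hassett, A. Kresch and A. Vistoli, \emph{Brauer
groups and quotient stacks}, Amer. J. Math. \textbf{123} (2001).

\bibitem{Gr} M. Green, \emph{Restrictions of linear series to hyperplanes, and
some results of Macaulay and Gotzmann}, Lecture Notes in Math. \textbf{1389}
(1989).

\bibitem{Ha} T. S. Han, \emph{Nonnegative entropy measures of multivariate
symmetric correlations}, Information and Control \textbf{36} (1978).

\bibitem{INOV} A. Iqbal, N. Nekrasov, A. Okounkov and C. Vafa, \emph{Quantum
foam and topological strings}, arXiv:hep-th/0312022.

\bibitem{Ko} J. Koll\'ar, \emph{Projectivity of complete moduli},
J. Differential Geom. \textbf{32} (1990).

\bibitem{Ku} A. Kuznetsov, \emph{Quiver varieties and Hilbert schemes}, Moscow
Math. J. \textbf{7} (2007).

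\bibitem{MNOP} D. Maulik, N. Nekrasov, A. Okounkov and R. Pandharipande,
\emph{Gromov--Witten theory and Donaldson--Thomas theory, I}, Compositio Math.
\textbf{142} (2006).

\bibitem{Na} H. Nakajima, \emph{Sheaves on ALE spaces and quiver varieties},
Moscow Math. J. \textbf{7} (2007).

\bibitem{OS} M. Olsson and J. Starr, \emph{Quot functors for Deligne--Mumford
stacks}, Comm. Algebra \textbf{31} (2003).

\bibitem{Ro} D. Ross, \emph{Donaldson--Thomas theory and resolutions of toric
transverse A-singularities}, arXiv:1409.7011.

\bibitem{To} Y. Toda, \emph{Stable pair invariants on Calabi--Yau threefolds
containing $\bbP^2$}, arXiv:1410.3574.

\bibitem{Yo} K. Yoshioka, \emph{Stability and the Fourier--Mukai transform II},
Compositio Math. \textbf{145} (2009).

\bibitem{Y} B. Young, with an appendix by J. Bryan, \emph{Generating functions
for colored 3D Young diagrams and the Donaldson--Thomas invariants of
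orbifolds}, arXiv:0802.3948.

\end{thebibliography}

\end{document}
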